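\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Node-balancing, two units at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\noindent
The vertices of a graph carry integer weights, and a step adds $1$ at both
ends of an edge. Eisenbrand, Moran, Pinchasi and Skutella used Tutte's
$b$-matching theorem to characterize the graphs on which all weights can
always be made equal.

We give a short proof from first principles. On such a graph, one bijection
supplied by Hall's theorem removes any two units of weight, up to an additive
constant, and an odd number of vertices lets us assume that the units come in
pairs. In an independent section we obtain the strongly polynomial algorithm
of the same paper without Tutte's theorem and without parametric search.
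\end{abstract}

\section{Introduction}

Five boxes stand in a circle, and box $i$ holds $i$ oranges. A step puts one
more orange into each of two neighboring boxes. Can the contents be made
equal?

Consider the three lists of steps
\[
 (23,\,23,\,45,\,45),\qquad (23,\,34,\,45,\,51),\qquad (12,\,23,\,45,\,45).
\]
Each has the effect of giving two oranges to every box and then taking two
oranges back: both from box $1$, from boxes $1$ and $2$, or from boxes $1$ and
$3$, respectively. Only the differences between the boxes matter, so by
symmetry we may throw away any two oranges. There are $15$ of them. Imagine
one more in every box, and discard the resulting $20$ in pairs. We shall see
that this solution works on every graph on which the puzzle is always
solvable.

Throughout, $G=(V,E)$ is a finite graph without loops and with $n\geq1$
vertices. An \emph{assignment} is a function $w:V\to\N_0$, and a \emph{step}
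on an edge adds $1$ to the weight of each of its ends. An assignment is
\emph{equatable} if some sequence of steps makes it constant. Adding a
constant to $w$ does not affect this, so negative integer weights are covered
as well. We write $w(X)=\sum_{x\in X}w(x)$, and $N(X)$ for the set of all
vertices with a neighbor in $X$; this set may meet $X$. The all-ones assignment
is $\one$, and $\chi_v$ is the indicator of the vertex $v$.

\medskip

\noindent
We give \emph{simpler proofs} of the two main results of Eisenbrand, Moran,
Pinchasi and Skutella~\cite{EMPS}.

\begin{enumerate}[i)]
\item Our principal subject is their characterization of the graphs on which
  every assignment is equatable. The proof needs neither $b$-matchings nor a
  count of odd components. Its only tool is Hall's marriage theorem, whose
  short proof is included. (Theorem~\ref{thm:main})
\item A smallest multiset of edges that equates a given assignment can be
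  found in strongly polynomial time. We show that $4(n+1)$ calls to any
  maximum $b$-matching algorithm suffice. (Theorem~\ref{thm:alg})
\end{enumerate}

\subsubsection*{Related work}

The only earlier proof of Theorem~\ref{thm:main} known to us is the one
in~\cite{EMPS}. It verifies Tutte's criterion~\cite{Tutte} for perfect
$b$-matchings in general graphs, and it is this criterion that takes care of
parity. The closest precedent for our argument is in the same paper: for its
separate theorem on \emph{bipartite} graphs, it deletes one vertex from each
side and applies Hall's theorem~\cite{Hall}. In effect we do this in the
bipartite double cover of $G$. That a strict Hall condition permits such a
deletion is a classical fact about fully indecomposable matrices;
see~\cite{LM} for an account.

Passing from a Hall condition on stable sets to one on all sets is a standard
device in the theory of perfect $2$-matchings~\cite[Ch.~6]{LP}. The strict
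condition appears in Berge's work on regularizable graphs~\cite{Berge} and in
Pulleyblank's on $2$-bicritical graphs~\cite{Pulleyblank}. The latter gives the
case $u=v$ of~\eqref{eq:move} below, a perfect $2$-matching of $G-v$. That case
never changes the parity of a weight. Our observation is that the case
$u\neq v$ comes at no extra cost and disposes of parity.

The reduction to $b$-matchings in Section~\ref{sec:alg}, with even and odd
targets treated separately, is from~\cite{EMPS}. There the target is found by
Megiddo's parametric search~\cite{Megiddo}. We use a secant form of the
discrete Newton method~\cite{Dinkelbach,Radzik} instead. The convexity that it
requires is known in much greater generality; see Lassota and
Ligthart~\cite{LL}. We prove the case we need by the classical method of
coloring an Euler tour alternately~\cite{Petersen}.

\section{A short proof of the characterization}
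\label{sec:char}

What must a graph look like for the puzzle to be solvable from every starting
position? Here is the answer found in~\cite{EMPS}.

\begin{theorem}[Eisenbrand, Moran, Pinchasi, Skutella]\label{thm:main}
For a finite graph $G=(V,E)$, these two conditions are equivalent.
\begin{enumerate}
\item All assignments $w:V\to\N_0$ are equatable.\label{c:all}
\item $G$ is connected, $n$ is odd, and deleting any nonempty set
  $U\subseteq V$ leaves fewer than $|U|$ isolated vertices.\label{c:graph}
\end{enumerate}
\end{theorem}

The word ``nonempty'' is implicit in the statement in~\cite{EMPS} and explicit
in its proof. We use the marriage theorem, and recall the argument of Halmos
and Vaughan~\cite{HV} so that nothing is left to a citation.

\begin{theorem}[Hall~\cite{Hall}]\label{thm:hall}
Let $(S_x)_{x\in A}$ be a finite family of finite sets, and put
$S(X)=\bigcup_{x\in X}S_x$. If $|S(X)|\geq|X|$ for all $X\subseteq A$, then
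there is an injective map $f$ on $A$ with $f(x)\in S_x$ for all $x$.
\end{theorem}

\begin{proof}
Use induction on $|A|$, the empty family being trivial. If $|S(T)|=|T|$ for
some $\emptyset\neq T\subsetneq A$, apply induction to $(S_x)_{x\in T}$ and to
$(S_x\setminus S(T))_{x\in A\setminus T}$. The second family qualifies because
$|S(X)\setminus S(T)|=|S(X\cup T)|-|T|\geq|X|$ for $X\subseteq A\setminus T$.
If there is no such $T$, choose any $a\in A$ and any $f(a)\in S_a$, and apply
induction to $(S_x\setminus\{f(a)\})_{x\neq a}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Assume condition~\ref{c:graph}. We first show that
\begin{equation}\label{eq:strict}
 |N(X)|>|X|\qquad\text{whenever }\emptyset\neq X\subsetneq V.
\end{equation}
The set $U=N(X)\setminus X$ is nonempty, since $G$ is connected. A vertex of
$X\setminus N(X)$ has no neighbor in $X$, so all its neighbors lie in $U$, and
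it is isolated in $G-U$. Hence $|X\setminus N(X)|<|N(X)\setminus X|$, which
is~\eqref{eq:strict}.

Now take any $u,v\in V$, possibly equal. By~\eqref{eq:strict}, Hall's theorem
applies to the sets $S_x=N(\{x\})\setminus\{v\}$ for $x\neq u$. It gives an
injection, and thus a bijection, $f:V\setminus\{u\}\to V\setminus\{v\}$ that
sends each vertex to a neighbor. For each $x\neq u$, make a step on the edge
$\{x,f(x)\}$. Together these steps add
\begin{equation}\label{eq:move}
 \sum_{x\neq u}\bigl(\chi_x+\chi_{f(x)}\bigr)=2\cdot\one-\chi_u-\chi_v .
\end{equation}

Let $w$ be any assignment. Since $n$ is odd, we may assume that $w(V)$ is
even, replacing $w$ by $w+\one$ if necessary. Pair up the units of weight to
write $w=\sum_{i=1}^{k}(\chi_{u_i}+\chi_{v_i})$. Adding~\eqref{eq:move} for
each pair $u_i,v_i$ turns $w$ into the constant $2k\cdot\one$.

\medskip

Conversely, assume condition~\ref{c:all}. Take any $v\in V$ and a sequence of
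steps that turns $\chi_v$ into a constant $\beta\cdot\one$. Steps preserve the
parity of the total weight of each component $C$, so $\beta|C|$ is odd exactly
when $v\in C$. Thus $\beta$ is odd, and the component of $v$ is the only one of
odd order. As $v$ is arbitrary, $G$ is connected and $n$ is odd.

For the last requirement we argue as in~\cite{EMPS}. Given $U\neq\emptyset$,
choose $v$ in $U$, and let $I$ be the set of isolated vertices of $G-U$. Every
edge with one end in $I$ has its other end in $U$. So the weight of $U$ minus
the weight of $I$ starts at $1$ and never decreases. It ends at
$\beta(|U|-|I|)$, whence $|I|<|U|$. \qed
\end{proof}

\section{Equating the weights without parametric search}
\label{sec:alg}

We turn to the second result of~\cite{EMPS}, in which the graph is arbitrary
and a single assignment is given. This section and the previous one do not
depend on each other.

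\begin{theorem}[Eisenbrand, Moran, Pinchasi, Skutella]\label{thm:alg}
There is a strongly polynomial algorithm that decides, for a graph $G$ and an
assignment $w$, whether $w$ is equatable, and if so finds a smallest multiset
of edges that equates it.
\end{theorem}

For $b:V\to\N_0$, a \emph{$b$-matching} is a multiset of edges in which each
vertex $v$ has degree at most $b(v)$. It is \emph{perfect} if all these bounds
are attained. A $b$-matching of maximum size can be computed in strongly
polynomial time~\cite{Anstee}; see also~\cite[Ch.~31]{Schrijver}. This is the
only result about $b$-matchings that we quote.

Let $\alpha=\max_v w(v)$. For an integer $\beta\geq\alpha$, let
$b_\beta=\beta\cdot\one-w$, let $\nu(\beta)$ be the maximum size of a
$b_\beta$-matching, and put
\[
 d(\beta)=b_\beta(V)-2\nu(\beta)\geq0,\qquad s(\beta)=d(\beta)-d(\beta+2).
\]
The multisets of edges that turn $w$ into $\beta\cdot\one$ are the perfect
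$b_\beta$-matchings. They exist exactly when $d(\beta)=0$, and they have
$(n\beta-w(V))/2$ edges. Our task is therefore to find the least zero of $d$.

\begin{lemma}\label{lem:convex}
For every $\beta\geq\alpha$, the integer $s(\beta)$ is even, and
$s(\beta+2)\leq s(\beta)\leq 2n$.
\end{lemma}

\begin{proof}
Discarding at most two edges at each vertex turns a $b_{\beta+2}$-matching
into a $b_\beta$-matching. So $s(\beta)=2(\nu(\beta+2)-\nu(\beta))-2n$ is even
and at most $2n$. The remaining inequality says that
$\nu(\beta)+\nu(\beta+4)\leq2\nu(\beta+2)$.

Take a maximum $b_\beta$-matching $M$ and a maximum $b_{\beta+4}$-matching
$M'$. In the multigraph $M+M'$, each $v\in V$ has degree at most
$2b_{\beta+2}(v)$. Raise it to exactly this value by adding parallel edges to
one new vertex $z$. All degrees are now even, that of $z$ by the handshake
lemma. In a component $C$ that avoids $z$, both $M$ and $M'$ attain all their
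degree bounds. There $M'$ has $2|C|$ more edges than $M$, so $C$ has an even
number of edges.

Color the edges alternately red and blue along an Euler tour of each
component, starting at $z$ in the component of $z$. Every $v\in V$ meets
$b_{\beta+2}(v)$ edges of each color. Deleting $z$ therefore splits $M+M'$ into
two $b_{\beta+2}$-matchings. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:alg}]
Run the following search twice, starting from $\beta=\alpha$ and from
$\beta=\alpha+1$.
\begin{enumerate}[(i)]
\item If $d(\beta)=0$, return $\beta$.
\item Otherwise, if $s(\beta)\leq0$, report that $d$ has no zero of this
  parity.
\item Otherwise jump from $\beta$ to $\beta+2k$, where
  $k=\lceil d(\beta)/s(\beta)\rceil$, and repeat.
\end{enumerate}
By Lemma~\ref{lem:convex}, for every integer $j\geq0$,
\begin{equation}\label{eq:secant}
 d(\beta+2j)=d(\beta)-\sum_{i=0}^{j-1}s(\beta+2i)\geq d(\beta)-j\,s(\beta).
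\end{equation}
So no jump skips a zero of the current parity, and the report in~(ii) is
correct. If neither search finds a zero, $w$ is not equatable. Otherwise we
output a maximum $b_\beta$-matching for the smallest zero found.

If a jump has $s(\beta+2k)=s(\beta)$, then~\eqref{eq:secant} is an equality for
$j=k$, so $d(\beta+2k)=0$ and the search stops. Hence successive jumps start
from strictly decreasing values of $s$ in $\{2,4,\dots,2n\}$. Each search thus
makes at most $n$ jumps, and the two together evaluate $\nu$ at most $4(n+1)$
times. Since $k\leq d(\beta)\leq n\beta$, a jump multiplies $\beta$ by at most
$2n+1$, so all numbers have polynomial length. \qed
\end{proof}

\begin{remark}
Apart from the $b$-matching subroutine, the search uses integer division by
numbers up to $2n$, which we count as an arithmetic operation. Both are
inherent in the problem. Given $G$ and $b$, let $B=\max_v b(v)$ and
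$w=B\cdot\one-b$. Following the hypergraph reduction in~\cite{EMPS}, add a
disjoint three-vertex path with all weights $B$. The path forces the final
weight to be $B$, so the instance is equatable exactly when $G$ has a perfect
$b$-matching. As for division, a star with a center of weight $0$ and $m\geq2$
leaves of weight $a$ is equatable exactly when $m-1$ divides $a$.
\end{remark}

\end{document}
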